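\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\div{\operatorname{div}}
\def\A{\mathsf A}\def\B{\mathsf B}\def\N{\mathsf N}\def\P{\mathsf P}
\def\U{\mathsf U}\def\V{\mathsf V}\def\W{\mathsf W}
\def\sd{\mathsf d}\def\se{\mathsf e}\def\sq{\mathsf q}
\def\st{\mathsf t}\def\sx{\mathsf x}\def\sz{\mathsf z}
\def\X{\mathcal X}\def\Z{\mathcal Z}

\title{\textbf{Global existence and exponential time-decay rates\\ of the thick spray system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The thick spray system couples a Vlasov equation to the compressible Navier-Stokes equations through a drag force, the volume fraction and the gas pressure. The coupling loses derivatives, and the existing Cauchy theory is local in time. We prove that, on the torus of any dimension, every spatially homogeneous solution whose velocity distribution has a finite third moment is globally stable. The volume fraction is arbitrary and no Penrose condition is imposed. The perturbations are analytic in space with a radius proportional to the velocity dispersion of the spray, so that Sobolev regularity suffices for monokinetic sprays. We then show that the solutions converge exponentially to a monokinetic state, and that the radius is optimal up to a constant factor.
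\end{abstract}

\section{Introduction}

This paper concerns the thick spray system on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$:
\begin{equation}\label{TS}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\div_v\big((u-v-\nabla P(\rho))f\big)=0,\\
&\partial_t(\alpha\rho)+\div(\alpha\rho u)=0,\\
&\partial_t(\alpha\rho u)+\div(\alpha\rho u\otimes u)+\alpha\nabla P(\rho)-\mathcal Au=\int_{\mathbb R^d}(v-u)f\,dv,
\end{aligned}\right.
\end{equation}
with initial data $(f_0,\rho_0,u_0)$. Here $f\ge0$ is the distribution of the particles, $\rho>0$ and $u$ are the density and velocity of the gas, and $\mathcal A=\Delta+\nabla\div$. The volume fractions of the two phases are $\phi=\int f\,dv$ and $\alpha=1-\phi$. We fix $\bar\rho>0$ and $\bar\phi\in(0,1)$, and assume that $P$ is real analytic near $\bar\rho$ with $P'(\bar\rho)>0$. The model goes back to O'Rourke \cite{OR}. It describes sprays whose particles fill a substantial part of the volume.

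The large-time theory is well developed for thin sprays, where $\alpha$ is replaced by $1$ and the particles do not feel the pressure. Han-Kwan, Moussa and Moyano \cite{HMM} proved convergence to a monokinetic state in an incompressible fluid. Baradat, Ertzbischoff and Han-Kwan \cite{BEH} treated rough velocity distributions and compressible fluids, in a framework where the force is one derivative smoother than the moments of $f$. At the macroscopic level, Li and Shou \cite{LS} obtained global solutions of the drag-coupled Navier-Stokes-Euler system in critical spaces.

In \eqref{TS} the force is one derivative \emph{rougher} than the moment $\phi$, and much less is known. Buet, Despr\'es and Desvillettes \cite{BDD} proved linear stability of radially non-increasing profiles. Bian, Despr\'es, Fournet and Grenier \cite{BDFG} studied linear Landau damping and linear ill-posedness for an inviscid gas. The main nonlinear result is due to Ertzbischoff and Han-Kwan \cite{EH}: the system \eqref{TS} is well-posed in Sobolev spaces, locally in time, for data satisfying a Penrose stability condition. For the related two-fluid models with a common pressure, global solutions were constructed in \cite{WYZ,SWYZ} when both phases are viscous.

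To our knowledge, the global existence problem for \eqref{TS} has remained open, even near equilibrium. We solve it near the homogeneous states. Let $\mu$ be a probability measure on $\mathbb R^d$, with support $I$, and let $\vartheta\ge0$ satisfy
\begin{equation}\label{mu}
\int y\,d\mu(y)=0,\qquad\int|y|^3\,d\mu(y)\le\vartheta^3.
\end{equation}
Then $\rho=\bar\rho$, $u=0$, $f=\bar\phi\int\delta_{v=e^{-t}y}\,d\mu(y)$ is a solution of \eqref{TS}. Following Grenier \cite{Gr} (see also \cite{BEH}), we write its perturbations as superpositions of streams, $f=\int n_y\delta_{v=v_y}\,d\mu(y)$. This measure solves the Vlasov equation if
\begin{equation}\label{streams}
\partial_tn_y+\div(n_yv_y)=0,\qquad\partial_tv_y+v_y\cdot\nabla v_y+v_y=u-\nabla P(\rho),\qquad y\in I.
\end{equation}
We prescribe, with $g_y,h_y$ Borel in $y$,
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad n_y|_{t=0}=\bar\phi(1+g_y),\qquad v_y|_{t=0}=y+V_0+\vartheta h_y.
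\end{equation}
By a solution we mean a classical solution of $\eqref{TS}_2$, $\eqref{TS}_3$, \eqref{streams} and \eqref{data} that is Borel in $y$.

Let $w=\phi^{-1}\int n_yv_y\,d\mu$ be the mean velocity of the particles, and set
\[
m=\alpha\rho,\quad a=\log\frac m{\bar m},\quad p=P(\rho)-P(\bar\rho),\quad r=w-u,\quad\beta=\frac\alpha\phi,\quad\kappa=\frac{\rho P'(\rho)}\beta.
\]
A bar denotes the value at the homogeneous state. The coefficients $m,\rho,\phi,\beta,\kappa$ are positive analytic functions of $(a,p)$ near the origin, and
\begin{equation}\label{macro}
\left\{\begin{aligned}
&\partial_ta+u\cdot\nabla a+\div u=0,\\
&\partial_tp+w\cdot\nabla p+\kappa\div w+\kappa\beta\div u=\kappa\beta\,r\cdot\nabla a,\\
&\partial_tu+u\cdot\nabla u+\rho^{-1}\nabla p-m^{-1}\mathcal Au=m^{-1}\phi\,r,\\
&\partial_tw+w\cdot\nabla w+\nabla p+r=-F,\qquad F:=\phi^{-1}\div\int n_y(v_y-w)\otimes(v_y-w)\,d\mu.
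\end{aligned}\right.
\end{equation}
Since $\log\rho=\log m-\log(1-\phi)$, the second equation is equivalent, given the first, to $\partial_t\phi+\div(\phi w)=0$.

For $\lambda\ge0$ let $\|g\|_{H^s_\lambda}=\|\langle D\rangle^se^{\lambda|D|}g\|_{L^2}$, so that $H^s_0=H^s$. Our first result is global existence.

\begin{theorem}\label{thm1}
Let $s>\frac d2+3$. There are constants $K\ge1$ and $\varepsilon_0,C>0$, depending only on $d,s,P,\bar\rho,\bar\phi$, with the following property. Let $\mu$ satisfy \eqref{mu}, set $\lambda(t)=K\vartheta e^{-t/2}$, and assume
\begin{equation}\label{X0}
\X_0:=\|(\rho_0-\bar\rho,u_0,V_0)\|_{H^s_{K\vartheta}}+(1+\vartheta)\sup_{y\in I}\|(g_y,h_y)\|_{H^s_{K\vartheta}}\le\varepsilon_0.
\end{equation}
Then the Cauchy problem has a global solution such that, for all $t\ge0$,
\begin{equation}\label{bound}
\|(\rho-\bar\rho,\phi-\bar\phi,u,w)\|_{H^s_{\lambda(t)}}+\sup_{y\in I}\Big(\|n_y-\bar\phi\|_{H^{s-2}_{\lambda(t)}}+\|v_y-e^{-t}y\|_{H^{s-1}_{\lambda(t)}}\Big)\le C\X_0.
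\end{equation}
On each $[0,T]$ it is the only solution for which $(\rho,u,n_y,v_y-e^{-t}y)$ is bounded in $C([0,T];H^{s-1}_\ell)$ uniformly in $y$. Here $\ell$ is any positive number if $\vartheta>0$, and $\ell=0$ if $\vartheta=0$.
\end{theorem}

\begin{remark}
If $\mu=G(y)dy$ and $h_y=0$, then $f_0=\bar\phi\,G(y)(1+g_y(x))$ with $y=v-V_0(x)$. Maxwellians and profiles with several bumps are both allowed. Since $f$ is transported by the characteristic flow, it is a $C^1$ function whenever $f_0$ is.
\end{remark}

\begin{remark}
For $\vartheta=0$ we have $f=\phi\,\delta_{v=w}$, $F=0$ and $\lambda=0$. Theorem \ref{thm1} then gives global well-posedness for small $H^s$ data of the two-fluid model with a common pressure in which the dispersed phase has neither viscosity nor a pressure of its own.
\end{remark}

Next, the solution converges exponentially to a monokinetic state.

\begin{theorem}\label{thm2}
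There is $\gamma\in(0,\frac18]$, depending only on $d,s,P,\bar\rho,\bar\phi$, such that for every solution given by Theorem \ref{thm1} there are constants $\rho_\infty,u_\infty$ and a function $\phi_\infty$ with
\[
\|(\rho-\rho_\infty,u-u_\infty)\|_{H^s}+\sup_{y\in I}\|v_y-e^{-t}y-u_\infty\|_{H^{s-1}}+\|\phi-\phi_\infty(\cdot-tu_\infty)\|_{H^{s-1}}\le C\X_0e^{-\gamma t}.
\]
In particular, the Wasserstein distance $W_1$ between $f(t)$ and $\phi_\infty(x-tu_\infty)\delta_{v=u_\infty}$ is at most $C(\X_0+\vartheta)e^{-\gamma t}$.
\end{theorem}

Finally, the radius $K\vartheta$ in \eqref{X0} is optimal up to the value of $K$.

\begin{theorem}\label{thm3}
Let $0<\vartheta^2\le\bar\kappa/5$ and $\mu=\frac12(\delta_{\vartheta e_1}+\delta_{-\vartheta e_1})$. For every $M>0$ there are trigonometric polynomial data, with $\X_0>0$ arbitrarily small, whose solution satisfies at time $t=2$
\[
\|\rho-\bar\rho\|_{L^2}+\sup_{y\in I}\|(n_y-\bar\phi,v_y-e^{-t}y)\|_{L^2}\ge M\sup_{y\in I}\|(\rho_0-\bar\rho,u_0,V_0,g_y,h_y)\|_{H^s_{\vartheta/2}}.
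\]
Hence \eqref{bound} fails if the data are measured with radius $\vartheta/2$, and a fortiori in any Sobolev norm.
\end{theorem}

\begin{remark}
The local theorem of \cite{EH} cannot be iterated in general, because the drag can destroy the Penrose condition. Let $\mu$ have a smooth even density whose compact support avoids $\{y_1=0\}$. For small $\bar\phi$ the homogeneous solution satisfies the condition at $t=0$ \cite{EH}. At time $t$ its dispersion function in the direction $e_1$ is $1-\bar\kappa\int(e^{-t}y_1-z)^{-2}d\mu$. This is real for $z\in i\mathbb R_+$, tends to $1$ at infinity, and is negative near $z=0$ when $t$ is large. So it acquires an unstable zero. Theorem \ref{thm1} covers such profiles. We do not decide whether Sobolev perturbations of particular profiles with $\vartheta>0$, such as Maxwellians, are global.
\end{remark}

The proof has three ingredients. The first is the mechanism of Li and Shou \cite{LS}: the drag damps $w-u$, the viscosity damps $u$, and together they damp the inviscid velocity $w$. On the torus, for functions of zero mean, this reads
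\begin{equation}\label{key}
\|\nabla\U\|_{L^2}^2+\|\W-\U\|_{L^2}^2\ge\tfrac12\|\W\|_{L^2}^2.
\end{equation}
As in \cite{LS}, a hypocoercive cross term then damps the pressure, and the relative velocity $r$ controls the most dangerous nonlinear term.

In our case that term is $r\cdot\nabla a$ in $\eqref{macro}_2$. It loses one derivative, and $a$ does not decay. The second ingredient is a correction of the energy, linear in $r$, which cancels this loss exactly (Lemma \ref{sym}). It is suggested by the second variation of the energy in the frame of the gas.

The third ingredient deals with the kinetic stress $F$. It loses two derivatives, but it is quadratic in the velocity dispersion, which the drag reduces like $\vartheta e^{-t}$. We use energy estimates with a shrinking radius of analyticity, in the manner of \cite{LO}. The radius $\lambda(t)$ supplies a dissipation $\frac\lambda2|D|$, and this dominates the loss because $\lambda(t)\ge K\vartheta e^{-t}$. Since $\lambda(t)\to0$, all other terms must be estimated uniformly down to $\lambda=0$, which is why the second ingredient is needed.

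Section \ref{s2} constructs approximate solutions and proves uniqueness. Section \ref{s3} establishes the a-priori estimates and Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{s4}. The estimates in analytic spaces are collected in Section \ref{s5}.

\section{Local existence and uniqueness}\label{s2}

The torus is given volume one, and $\int g$ is the integral over it. We write $g^\circ=g-\int g$ and $\mathbb Q=\nabla\Delta^{-1}\div$, and denote the $L^2$ norm and inner product by $\|\cdot\|$ and $(\cdot|\cdot)$. For $\lambda=\lambda(t)$ and $\nu\in(0,1]$, set
\begin{gather*}
J=1+\lambda|D|,\qquad\Lambda_{\tau,\sigma}=\langle D\rangle^\tau J^\sigma e^{\lambda|D|},\qquad\|g\|_{\tau,\sigma}=\|\Lambda_{\tau,\sigma}g\|,\\
L=\tfrac\lambda2|D|-\nu\Delta,\qquad|G|_L=\|L^{1/2}G\|,\qquad\|G\|_\pm=\|(1+L)^{\pm1/2}G\|.
\end{gather*}
Since $1+L\ge J/2$ and $\dot\lambda=-\lambda/2$, we have
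\begin{gather}
\|g\|_{\tau,\sigma+\frac12}\lesssim\|\Lambda_{\tau,\sigma}g\|_+,\qquad\|\Lambda_{\tau,\sigma}g\|_-\lesssim\|g\|_{\tau,\sigma-\frac12},\label{pm}\\
\Lambda_{\tau,\sigma}(\partial_t-\nu\Delta)=\big(\partial_t+L+\tfrac{\sigma\lambda}2|D|J^{-1}\big)\Lambda_{\tau,\sigma}.\label{conj}
\end{gather}
Unless stated otherwise, constants depend only on $d,s,P,\bar\rho,\bar\phi$. In particular they are independent of $K,\vartheta,\mu,\nu$ and time.

\subsection{Construction of approximate solutions}

For $\vartheta>0$ write
\[
n_y=\bar\phi+b_y,\qquad v_y=w+\lambda\zeta_y,\qquad\zeta_y=\bar\zeta_y+\xi_y,\qquad\bar\zeta_y=\frac{e^{-t/2}y}{K\vartheta}.
\]
Given $\eqref{macro}_4$, the equations \eqref{streams} become
\begin{equation}\label{micro}
\left\{\begin{aligned}
&\partial_t\xi_y+v_y\cdot\nabla\xi_y+\tfrac12\xi_y=-\zeta_y\cdot\nabla w+\lambda^{-1}F,\\
&\partial_tb_y+v_y\cdot\nabla b_y=-n_y\div v_y,
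\end{aligned}\right.
\qquad F=\frac{\lambda^2}\phi\div\Theta,\quad\Theta=\int n_y\zeta_y\otimes\zeta_y\,d\mu.
\end{equation}
The \emph{approximate system} consists of \eqref{macro} and \eqref{micro} with the following conventions. We replace $\partial_t$ by $\partial_t-\nu\Delta$ in all six equations. We restrict $y$, and the integral defining $\Theta$, to $I_\nu=I\cap\{|y|\le1/\nu\}$. We regard $m,\rho,\phi,\beta,\kappa$ as functions of $(a,p)$. Adding the equations for $w$ and $\lambda\zeta_y$ gives
\begin{equation}\label{vy}
\partial_tv_y-\nu\Delta v_y+v_y\cdot\nabla v_y+v_y=u-\nabla p.
\end{equation}
If $\vartheta=0$, we keep only \eqref{macro} with $F=0$, and omit every term involving the streams.

The initial values are those determined by \eqref{data}. Thus $w|_{t=0}=V_0+\vartheta h_*$ and $\xi_y|_{t=0}=(h_y-h_*)/K$, where
\[
h_*=\Big(1+\int g_y\,d\mu\Big)^{-1}\int\Big(\frac y\vartheta\,g_y+(1+g_y)h_y\Big)d\mu.
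\]
By Lemma \ref{prod} and $\|g\|_{\tau-1,1}\le(1+\lambda)\|g\|_{\tau,0}$, for small $\X_0$ we have
\begin{equation}\label{X1}
\X_1:=\Big(\|(a,p,u,w)\|_{s,0}+\sup_y\big(\|v_y^\circ\|_{s-1,0}+\|(\xi_y,b_y)\|_{s-1,1}\big)\Big)\Big|_{t=0}\lesssim K\X_0.
\end{equation}

\begin{lemma}\label{local}
There is $\varepsilon_*>0$ with the following property. Suppose that $\|(a,p,u,w)\|_{s,0}\le\varepsilon_*$ and $\sup_y\|(\xi_y,b_y)\|_{s-1,1}\le M$ at a time $t_0$. Then the approximate system has a solution on $[t_0,t_0+T_*]$, where $T_*=T_*(\nu,K,\vartheta,M)>0$. The functions $\Lambda_{s,0}(a,p,u,w)$ and $\Lambda_{s-1,1}(\xi_y,b_y)$ are bounded in $C_tL^2\cap L^2_tH^1$, uniformly in $y\in I_\nu$.
\end{lemma}

\begin{proof}
Keep on the left the operator $\partial_t-\nu\Delta$, or $\partial_t-\nu\Delta-\bar m^{-1}\mathcal A$ in the equation for $u$. By \eqref{conj}, the weights only add nonnegative Fourier multipliers. So for $T_*\le1$ the solution operators map $L^2_tH^{-1}$ to $C_tL^2\cap L^2_tH^1$, and for $u$ the bound is independent of $\nu$.

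By Lemma \ref{prod}, every remaining term except $(m^{-1}-\bar m^{-1})\mathcal Au$ is a bounded Lipschitz function of the unknowns that loses at most one derivative. Here we use $\|F\|_{s-1,0}\lesssim\lambda\|\Theta\|_{s-1,1}$ and $\|\nabla w\|_{s-2,1}\le(1+\lambda)\|w\|_{s,0}$. These terms contribute $O(T_*^{1/2})$. The exceptional term satisfies $\|(m^{-1}-\bar m^{-1})\mathcal Au\|_{s-1,0}\lesssim\|a\|_{s,0}\|u\|_{s+1,0}$. Its Lipschitz constant is therefore $O(\varepsilon_*)$ on the set where $\Lambda_{s,0}(a,p,u,w)$ is $O(\varepsilon_*)$ in $C_tL^2$ and $\Lambda_{s,0}u$ is $O(\varepsilon_*)$ in $L^2_tH^1$. The contraction principle applies.
\end{proof}

\subsection{A corrected energy}

Let $D_t=\partial_t+w\cdot\nabla$. The next identity removes the loss of derivative in $\eqref{macro}_2$.

\begin{lemma}\label{sym}
Let $w,r,\beta,\kappa,\kappa^{-1}$ be Lipschitz in $(t,x)$. Let $\A,\P,\W\in L^2_tH^1$ have time derivatives in $L^2_tH^{-1}$, let $\Psi=\mathbb Q\W$, and suppose
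\begin{equation}\label{block}
\begin{aligned}
&D_t\A-r\cdot\nabla\A=S_a,&&D_t\P+\kappa\div\W-\kappa\beta\,r\cdot\nabla\A=S_p,\\
&D_t\W+\nabla\P=S_w,&&D_t\Psi+\nabla\P=S_\Psi.
\end{aligned}
\end{equation}
Set $\N=\kappa^{-1}\P-\beta\A$ and $H=\int\big(\frac12\kappa^{-1}\P^2+\frac12|\W|^2+\N\,r\cdot\Psi\big)$. Then
\begin{equation}\label{dH}
\frac{dH}{dt}=(\kappa^{-1}\P|S_p)+(\W|S_w)+(\kappa^{-1}S_p-\beta S_a|r\cdot\Psi)+(\N r|S_\Psi)+R_0,
\end{equation}
where $R_0$ contains no derivative of $\A,\P,\W,\Psi$:
\begin{align*}
R_0=\int\Big\{&\tfrac12\big(D_t\kappa^{-1}+\kappa^{-1}\div w+\div(\kappa^{-1}r)\big)\P^2+\tfrac12|\W|^2\div w+\nabla r:\Psi\otimes\Psi-\tfrac12|\Psi|^2\div r\\
&-\P\A\div(\beta r)+(\P D_t\kappa^{-1}-\A D_t\beta)\,r\cdot\Psi+\N\,\Psi\cdot(D_tr+r\div w)\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
We use $\frac d{dt}\int G=\int(D_tG+G\div w)$. In the derivative of the first two terms of $H$, the integrals of $\P\div\W$ and $\W\cdot\nabla\P$ cancel, and $\int\beta\P\,r\cdot\nabla\A$ remains. Since $\div\W=\div\Psi$,
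\[
D_t\N=-\div\Psi+\kappa^{-1}S_p-\beta S_a+\P D_t\kappa^{-1}-\A D_t\beta.
\]
So the third term of $H$ produces the first-order terms $-\int(r\cdot\Psi)\div\Psi$ and $-\int\N\,r\cdot\nabla\P$. Because $\Psi$ is a gradient,
\[
-\int(r\cdot\Psi)\div\Psi=\int\big(\nabla r:\Psi\otimes\Psi-\tfrac12|\Psi|^2\div r\big).
\]
The other two first-order terms combine into
\[
\int\big(\beta\P\,r\cdot\nabla\A-\N\,r\cdot\nabla\P\big)=\int\big(\beta r\cdot\nabla(\P\A)-\tfrac12\kappa^{-1}r\cdot\nabla\P^2\big).
\]
One more integration by parts gives \eqref{dH}.
\end{proof}

\subsection{Uniqueness}\label{uniq}

Consider a solution satisfying \eqref{bound} and a second solution in the uniqueness class. It suffices to show that if they agree at a time $t_0$, then they agree shortly afterwards. By continuity, the second solution stays close to the first for a short time. In this subsection constants may depend on the two solutions.

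\textbf{Case 1: $\vartheta=0$.} Let $Y=(\A,\P,\U,\W)$ be the difference of the two values of $(a,p,u,w)$. It satisfies \eqref{block} with the coefficients of the first solution, and
\[
\|(S_a,S_p,S_w,S_\Psi)\|\le C(\|Y\|+\|\nabla\U\|).
\]
For $S_\Psi=\mathbb QS_w-[\mathbb Q,w]\cdot\nabla\W$ we have used the last assertion of Lemma \ref{comm}. Testing the equation for $\U$ with $m\U$ and integrating the pressure term by parts, we get
\[
\frac12\frac d{dt}\int m|\U|^2+\|\nabla\U\|^2\le C\|Y\|(\|Y\|+\|\nabla\U\|).
\]
Since $r$ is small, $H+\int(\A^2+m|\U|^2)$ is equivalent to $\|Y\|^2$. By Lemma \ref{sym} and the equation for $\A$, its derivative is at most $C\|Y\|^2$. Hence $Y=0$.

\textbf{Case 2: $\vartheta>0$.} After decreasing $\ell$, both solutions are bounded and continuous in $H^\tau_\ell$ for every $\tau$, and $(m-\bar m,\phi-\bar\phi)$ is small in $H^s_\ell$ for both. Let $Y$ be the difference of $(m,u,(n_y,v_y)_{y\in I})$, the stream components being measured in $L^2(\mu)$. We estimate $(\partial_tY|Y)$ in $H^{s-1}_{\ell'}$ for $\ell'\le\ell$.

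The terms $e^{-t}y\cdot\nabla$ are skew-adjoint. The term $m^{-1}\mathcal A$, acting on the difference of the velocities, contributes at most $C\|Y\|^2_{H^{s-1}_{\ell'}}$, because $m^{-1}-\bar m^{-1}$ is small. The differences of $\phi$ and $\phi w$ are bounded by $Y$, by the Cauchy-Schwarz inequality and \eqref{mu}. All other terms are of order at most one in $Y$, with coefficients bounded uniformly in $y$. By Lemma \ref{prod}, the total is at most $C\|Y\|^2_{H^{s-1/2}_{\ell'}}$. Lemma \ref{CK} gives $Y=0$.

\section{Global existence}\label{s3}

\subsection{The a-priori estimates}

Consider a solution of the approximate system on $[0,T]$. Let $\Lambda g=\Lambda_{s,0}g^\circ$ and $(\A,\P,\U,\W)=\Lambda(a,p,u,w)$, and define the functions of time
\begin{gather*}
\sx=\|(a,p,u,w)\|_{s,0},\qquad\sq=\|\A\|_+,\qquad\st=\|\Theta^\circ\|_{s-1,\frac32},\\
\se=\|(\P,\U,\W)\|+\Big|\int r\Big|,\qquad\sd=\|(\P,\U,\W)\|_++\|\nabla\U\|+\Big|\int r\Big|.
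\end{gather*}
Note that $\|r\|_{s,0}\lesssim\se$, $\se\le\sd$ and $\se\lesssim\sx$. The rate $\gamma\in(0,\frac18]$ will be fixed in Lemma \ref{macroest}. We set $\|\sz\|_{L^j_\gamma}=\|e^{\gamma t}\sz\|_{L^j(0,T)}$, and use two space-time norms, for decaying and for merely bounded quantities:
\[
\|G\|_{\rm dec}=\sup_{[0,T]}e^{\gamma t}\|G\|+\Big(\int_0^Te^{2\gamma t}\|G\|_+^2dt\Big)^{\frac12},\qquad
\|G\|_{\rm bd}=\sup_{[0,T]}\|G\|+\Big(\int_0^T|G|_L^2dt\Big)^{\frac12}.
\]
Since $\|G\|_+\le\|G\|+|G|_L$, any function $\sz(t)$ satisfies
\begin{equation}\label{mix}
\big\|\sz\,\|G\|_+\big\|_{L^2_\gamma}\le\big(\|\sz\|_{L^2_\gamma}+\|\sz\|_{L^\infty_\gamma}\big)\|G\|_{\rm bd},\qquad\|\sz\|_{L^1(0,T)}\lesssim\|\sz\|_{L^2_\gamma}.
\end{equation}
Finally, let
\[
\X(T)=\sup_{[0,T]}\sx+\|\A\|_{\rm bd}+\|\se\|_{L^\infty_\gamma}+\|\sd\|_{L^2_\gamma}+\|\st\|_{L^2_\gamma},\qquad\Z=\X(T)+\X_1.
\]

\begin{prop}\label{apriori}
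There are constants $K,C_0\ge1$ and $\varepsilon_1\in(0,\varepsilon_*]$ such that $\Z\le\varepsilon_1$ implies $\X(T)\le C_0\X_1$.
\end{prop}

\begin{proof}
Lemmas \ref{macroest} and \ref{microest} below give $\X(T)\le C\X_1+C(K^{-1}+\Z)\Z$, with $C$ independent of $K$. Choose $K$ and $\varepsilon_1$ so that $C(K^{-1}+\varepsilon_1)\le\frac12$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
\emph{Step 1: global approximate solutions.} The function $\X(T)$ is continuous and $\X(0)\lesssim\X_1$. If $\varepsilon_0$ is small, then \eqref{X1}, Proposition \ref{apriori} and a continuity argument give $\X(T)\le C_0\X_1$ as long as the solution exists. Lemma \ref{microest} bounds $\|(\xi_y,b_y)\|_{s-1,1}$ on $I_\nu$. By Lemma \ref{local}, the approximate solution is global.

The quantity $M_y=\int v_y-e^{-t}y$ is not covered by these bounds, but \eqref{vy} gives
\begin{equation}\label{meanv}
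\dot M_y+M_y=\int u-\int v_y^\circ\cdot\nabla v_y^\circ,\qquad|M_y(0)|\le\X_0.
\end{equation}
Together with \eqref{low} below, this yields \eqref{bound} for the approximate solutions, uniformly in $\nu$.

\emph{Step 2: convergence.} Fix $T$. By \eqref{high}, $\|n_y\zeta_y\otimes\zeta_y\|_{H^{s-1}}\lesssim(1+|y|/\vartheta)^3$, which is $\mu$-integrable. Hence $(a,p,u,w)$ is bounded in $L^\infty_TH^s$, and its time derivative is bounded in $L^\infty_TH^{s-2}$. Along a sequence $\nu\to0$ it converges in $C([0,T];H^{s'})$ for all $s'<s$ and all $T$.

For each fixed $y$, the family $(n_y,v_y)$ is precompact in $C([0,T];C^1)$. Any limit is a classical solution of \eqref{streams} with the limiting force, and such a solution is unique by the method of characteristics. So $(n_y,v_y)$ converges along the same sequence for every $y$. Dominated convergence identifies the limit of $\Theta$. We obtain a solution of \eqref{macro} and \eqref{streams}, and all bounds persist by Fatou's lemma. For $\vartheta=0$ we take $(n_y,v_y)=(\phi,w)$, and existence is proved.

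\emph{Step 3: consistency.} For $\vartheta>0$ we must still check that $\phi=\phi(a,p)$ and $w$ are the moments of $f$. Put $\chi=\int n_y\,d\mu-\phi$ and $q=\int n_y(v_y-w)\,d\mu$. Both vanish at $t=0$. From $\partial_t\phi+\div(\phi w)=0$, \eqref{streams} and $\eqref{macro}_4$ we find
\[
\partial_t\chi+\div(\chi w+q)=0,\qquad\partial_tq+w\cdot\nabla q+q\div w+q\cdot\nabla w+q=\chi F.
\]
This is a linear first-order system. On $[0,T]$ its coefficients and its solution are bounded in $H^\tau_{\lambda(T)/2}$ for every $\tau$. Lemmas \ref{prod} and \ref{CK} give $\chi=0$ and $q=0$. Thus $\int(v-u)f\,dv=\phi r$, and \eqref{TS} holds. Uniqueness was shown in Subsection \ref{uniq}.\qed

\subsection{Macroscopic analysis}

We first estimate the kinetic stress. For $k\in\mathbb Z^d\setminus\{0\}$ we have $\lambda|k|\le J(k)$ and $\lambda^2|k|\langle k\rangle\le2J(k)^2$. Hence Lemma \ref{prod}(ii) gives, when $\sx$ is small,
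\begin{equation}\label{F}
\|F\|_{L^\infty}\lesssim\|F\|_{s,-\frac12}\lesssim\st,\qquad\|\lambda^{-1}F\|_{s-1,\frac12}\lesssim\st.
\end{equation}

\begin{lemma}\label{macroest}
There is $\gamma\in(0,\frac18]$ such that, if $\Z$ is small enough, then
\[
\X(T)\lesssim\X_1+\X(T)^2+\|\st\|_{L^2_\gamma}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weighted equations.} Apply $\Lambda$ to \eqref{macro} and $\mathbb Q\Lambda$ to $\eqref{macro}_4$. By \eqref{conj} we obtain \eqref{block} with
\begin{align*}
S_a&=-L\A-\div\U+R_a,&S_p&=-L\P-\kappa\beta\div\U+R_p,\\
S_w&=-L\W-(\W-\U)+R_w,&S_\Psi&=-L\Psi-\mathbb Q(\W-\U)+R_\Psi,
\end{align*}
together with
\begin{equation}\label{U}
\partial_t\U+L\U+\bar\rho^{-1}\nabla\P-\bar m^{-1}\mathcal A\U=\bar m^{-1}\bar\phi(\W-\U)+R_u.
\end{equation}
The remainders are
\begin{align*}
R_a&=-[\Lambda,u]\cdot\nabla a,\qquad R_w=-[\Lambda,w]\cdot\nabla w-\Lambda F,\qquad R_\Psi=-[\mathbb Q\Lambda,w]\cdot\nabla w-\mathbb Q\Lambda F,\\
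R_p&=-[\Lambda,w]\cdot\nabla p-[\Lambda,\kappa]\div w-[\Lambda,\kappa\beta]\div u+[\Lambda,\kappa\beta r]\cdot\nabla a,\\
R_u&=\Lambda\big(-u\cdot\nabla u-(\rho^{-1}-\bar\rho^{-1})\nabla p+(m^{-1}-\bar m^{-1})\mathcal Au+(m^{-1}\phi-\bar m^{-1}\bar\phi)r\big).
\end{align*}
By Lemmas \ref{prod} and \ref{comm}, \eqref{pm} and \eqref{F},
\begin{equation}\label{R}
\|R_a\|_-\lesssim\se\sq,\quad\|R_p\|_-\lesssim\sx\sd+\se\sq,\quad\|(R_w,R_\Psi)\|_-\lesssim\sx\sd+\st,\quad\|R_u\|_{H^{-1}}\lesssim\sx\sd.
\end{equation}
The equations and the embedding $H^{s-2}\subset L^\infty$ also give
\begin{equation}\label{Dt}
\|D_t(a,p)\|_{L^\infty}\lesssim\sx,\qquad\|D_tr\|_{L^\infty}\lesssim\se+\st.
\end{equation}
Below we use the abbreviation $\mathcal R=\sx\sd^2+(\se\sq+\st)\sd+\se\sq\st$.

\emph{Step 2: dissipation of the velocities.} We estimate the terms of \eqref{dH}. By \eqref{Dt}, $|R_0|\lesssim\sx\se(\se+\st)$. By Lemma \ref{prod}(iii) and \eqref{R},
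\[
\|\kappa^{-1}S_p-\beta S_a\|_-\lesssim\sd+\sq,\quad\|r\cdot\Psi\|_+\lesssim\se\sd,\quad\|\N r\|_+\lesssim\se(\sd+\sq),\quad\|S_\Psi\|_-\lesssim\sd+\st.
\]
So the last three terms of \eqref{dH} are $O(\mathcal R)$. The first two terms are
\begin{align*}
(\kappa^{-1}\P|S_p)&=-\bar\kappa^{-1}|\P|_L^2-\bar\beta(\P|\div\U)+O(\mathcal R),\\
(\W|S_w)&=-|\W|_L^2-(\W|\W-\U)+O(\mathcal R).
\end{align*}
Now test \eqref{U} with $\bar m\bar\phi^{-1}\U$ and add. Since $\bar m/(\bar\phi\bar\rho)=\bar\beta$, the pressure terms cancel, and the drag terms combine into $-\|\W-\U\|^2$. By \eqref{key}, for some $c_1>0$,
\begin{equation}\label{E1}
\frac d{dt}\Big(H+\frac{\bar m}{2\bar\phi}\|\U\|^2\Big)+c_1\big(|(\P,\U,\W)|_L^2+\|\nabla\U\|^2+\|\W\|^2\big)\le C\mathcal R.
\end{equation}

\emph{Step 3: dissipation of the pressure and of the mean of $r$.} The operator $\mathcal B=\nabla(-\Delta)^{-1}$ maps $L^2$ to $H^1$, commutes with $L$, and satisfies $(\nabla\P|\mathcal B\P)=\|\P\|^2$. We differentiate $(\W|\mathcal B\P)$ using \eqref{block}, and move the derivatives in the first-order terms onto $\mathcal B\P$ or $\mathcal B^*\W$. The transport terms and $\kappa\beta r\cdot\nabla\A$ contribute $O(\sx\se^2)$. Hence
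\begin{equation}\label{E2}
\frac d{dt}(\W|\mathcal B\P)+\frac12\|\P\|^2\le C\big(\|(\U,\W)\|^2+|(\P,\W)|_L^2\big)+C\mathcal R.
\end{equation}
Integrating $\eqref{macro}_4-\eqref{macro}_3$ over the torus gives
\begin{equation}\label{E3}
\frac d{dt}\int r+\Big(1+\frac{\bar\phi}{\bar m}\Big)\int r=O(\sx\se+\st).
\end{equation}

\emph{Step 4: the Lyapunov functional.} For a small fixed $\eta>0$, set
\[
\mathcal E=H+\frac{\bar m}{2\bar\phi}\|\U\|^2+\eta(\W|\mathcal B\P)+\frac12\Big|\int r\Big|^2.
\]
Since $|\int\N\,r\cdot\Psi|\lesssim\sx\se^2$, we have $\mathcal E\sim\se^2$. Combining \eqref{E1}--\eqref{E3} with Young's inequality and the smallness of $\sx$, we get, for some $c_2>0$,
\[
\dot{\mathcal E}+c_2\sd^2\le C(\se^2\sq^2+\st^2).
\]
Fix $\gamma\le\frac18$ so that $4\gamma\mathcal E\le c_2\sd^2$. Multiply by $e^{2\gamma t}$, integrate, and use \eqref{mix} for $\se\sq$. This gives
\begin{equation}\label{E4}
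\|\se\|_{L^\infty_\gamma}+\|\sd\|_{L^2_\gamma}\lesssim\X_1+\X(T)^2+\|\st\|_{L^2_\gamma}.
\end{equation}

\emph{Step 5: the quantities that do not decay.} Test $\partial_t\A+u\cdot\nabla\A=S_a$ with $\A$:
\[
\frac12\frac d{dt}\|\A\|^2+|\A|_L^2\le C\sd\|\A\|+C\se\big(\|\A\|^2+|\A|_L^2\big).
\]
The last term is absorbed because $\se$ is small, and $\se\|\A\|\le\sd$. Thus $\|\A\|_{\rm bd}\lesssim\X_1+\|\sd\|_{L^1(0,T)}$. Integrating $\eqref{macro}_1$--$\eqref{macro}_3$ over the torus, with $\int u\cdot\nabla a=-\int a\div u$, we also get
\begin{equation}\label{means}
\Big|\frac d{dt}\int(a,p,u)\Big|\lesssim\se.
\end{equation}
Therefore $\sup\sx+\|\A\|_{\rm bd}\lesssim\X_1+\|\se\|_{L^\infty_\gamma}+\|\sd\|_{L^2_\gamma}$. With \eqref{E4}, this proves the lemma.
\end{proof}

\subsection{Kinetic analysis}

Let $\vartheta>0$. We fix $y\in I_\nu$, drop it from the notation, and set
\[
\omega=1+\frac{|y|}\vartheta,\qquad\V=\Lambda_{s-1,0}v^\circ,\qquad\B_0=\Lambda_{s-2,0}b,\qquad\Xi=\Lambda_{s-1,1}\xi,\qquad\B=\Lambda_{s-1,1}b.
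\]
We first bound $\V$ and $\B_0$ uniformly in $y$. The estimates for $\Xi$ and $\B$ are then linear.

\begin{lemma}\label{microest}
If $\Z$ is small enough, then
\begin{align}
\|\V\|_{\rm dec}+\sup_{[0,T]}\|\B_0\|&\lesssim\Z,\label{low}\\
\|\Xi\|_{\rm dec}+\|\B\|_{\rm bd}&\lesssim\omega\Z,\label{high}\\
\|\st\|_{L^2_\gamma}&\lesssim(K^{-1}+\Z)\Z.\label{stress}
\end{align}
\end{lemma}

\begin{proof}
Each inequality below is an $L^2$ energy estimate for a weighted equation. We use \eqref{conj}, whose last term has a good sign, and write $\Lambda_{\tau,\sigma}(v\cdot\nabla g)$ as $v\cdot\nabla\Lambda_{\tau,\sigma}g$ plus a commutator. The transport term is controlled by $\|\div v\|_{L^\infty}\lesssim\|\V\|$, and the commutator by Lemma \ref{comm}.

\emph{Step 1: proof of \eqref{low}.} Since $\|u^\circ-\nabla p\|_{s-1,0}\lesssim\sd$, equation \eqref{vy} gives
\[
\frac12\frac d{dt}\|\V\|^2+\|\V\|_+^2\le C\sd\|\V\|+C\|\V\|\|\V\|_+^2.
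\]
As long as $\|\V\|$ is small, this implies $\frac d{dt}\|\V\|^2+\|\V\|_+^2\le C\sd^2$. Multiplying by $e^{2\gamma t}$ and using a continuity argument, we get $\|\V\|_{\rm dec}\lesssim\Z$.

Next, $\|n\div v\|_{s-2,0}\lesssim(1+\|\B_0\|)\|\V\|$, so $\eqref{micro}_2$ gives
\[
\frac12\frac d{dt}\|\B_0\|^2+|\B_0|_L^2\le C\|\V\|\big(\|\B_0\|^2+|\B_0|_L^2+\|\B_0\|\big).
\]
The function $\|\V\|$ is $O(\Z)$ in both $L^\infty(0,T)$ and $L^1(0,T)$. Gr\"onwall's inequality completes the proof of \eqref{low}.

\emph{Step 2: proof of \eqref{high}.} Let $\sz=|\bar\zeta|+\|\Xi\|$, and note that $|\bar\zeta|\le\omega K^{-1}e^{-t/2}$. By Lemma \ref{prod}(i), $\|\zeta\cdot\nabla w\|_{s-1,\frac12}\lesssim\sz\sd$. With \eqref{pm} and \eqref{F}, equation $\eqref{micro}_1$ yields
\[
\frac d{dt}\|\Xi\|^2+\|\Xi\|_+^2\le C\big(\|\V\|\|\Xi\|_++\|\V\|_+\|\Xi\|+\sz\sd+\st\big)\|\Xi\|_+.
\]
Hence
\[
\frac d{dt}\|\Xi\|^2+\frac12\|\Xi\|_+^2\le C\big(\|\V\|_+^2+\sd^2\big)\|\Xi\|^2+C\omega^2\sd^2+C\st^2.
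\]
Since $2\gamma\le\frac14$, Gr\"onwall's inequality gives $\|\Xi\|_{\rm dec}\lesssim\omega\Z$.

For $b$ we use $\div v=\div w+\lambda\div\xi$, which shows that $\|\div v\|_{s-1,\frac12}\lesssim\mathsf k:=\sd+\|\Xi\|_+$. Lemma \ref{prod}(i) with $\tau_0=s-2$, together with \eqref{low}, then gives $\|n\div v\|_{s-1,\frac12}\lesssim\mathsf k+\|\V\|\|\B\|$. Therefore
\[
\frac12\frac d{dt}\|\B\|^2+|\B|_L^2\le C\big(\|\V\|\|\B\|_++\|\V\|_+\|\B\|+\mathsf k\big)\|\B\|_+.
\]
Using $\|\B\|_+\le\|\B\|+|\B|_L$ and absorbing the terms in $|\B|_L$, we obtain
\[
\frac d{dt}\|\B\|^2+|\B|_L^2\le C\big(\|\V\|_++\|\V\|_+^2\big)\|\B\|^2+C\mathsf k\|\B\|+C\mathsf k^2.
\]
Since $\|\mathsf k\|_{L^2_\gamma}\lesssim\omega\Z$, it follows that $\|\B\|_{\rm bd}\lesssim\omega\Z$.

\emph{Step 3: proof of \eqref{stress}.} The tensor $\bar\phi\,\bar\zeta\otimes\bar\zeta$ does not depend on $x$, and
\[
n\,\zeta\otimes\zeta-\bar\phi\,\bar\zeta\otimes\bar\zeta=b\,\zeta\otimes\zeta+\bar\phi\,(\xi\otimes\zeta+\bar\zeta\otimes\xi).
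\]
By Lemma \ref{prod}(i) and \eqref{pm},
\[
\|(n\,\zeta\otimes\zeta)^\circ\|_{s-1,\frac32}\lesssim\sz^2\|\B\|_++(1+\|\B\|)\,\sz\,\|\Xi\|_+.
\]
By \eqref{high}, $\|\sz\|_{L^\infty_\gamma}+\|\sz\|_{L^2_\gamma}\lesssim\omega(K^{-1}+\Z)$. So, by \eqref{mix}, the right-hand side is $O(\omega^3(K^{-1}+\Z)\Z)$ in $L^2_\gamma$. Minkowski's inequality and $\int\omega^3d\mu\le8$ give \eqref{stress}.
\end{proof}

\section{Time-decay rates and optimality of the radius}\label{s4}

\subsection{The proof of Theorem \ref{thm2}}

The solution satisfies $\se+\sup_y\|v_y^\circ\|_{H^{s-1}}\lesssim\X_0e^{-\gamma t}$. By \eqref{means}, $\int u$ and $\int p$ converge at this rate, to limits $u_\infty$ and $P(\rho_\infty)-P(\bar\rho)$. This proves the estimate for $(\rho,u)$, and also gives $\|w-u_\infty\|_{H^s}\lesssim\X_0e^{-\gamma t}$. The estimate for $v_y$ follows from \eqref{meanv}. Finally,
\[
\|(\partial_t+u_\infty\cdot\nabla)\phi\|_{H^{s-1}}=\|\div(\phi(w-u_\infty))\|_{H^{s-1}}\lesssim\X_0e^{-\gamma t},
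\]
so $\phi(t,\cdot+tu_\infty)$ converges to a limit $\phi_\infty$ at the same rate. The Wasserstein distance in the statement is at most
\[
\int\Big(\int n_y|v_y-u_\infty|\Big)d\mu+C\|\phi-\phi_\infty(\cdot-tu_\infty)\|_{L^1}\lesssim\vartheta e^{-t}+\X_0e^{-\gamma t}.
\]
This completes the proof.\qed

\subsection{The proof of Theorem \ref{thm3}}

In this subsection constants may depend on $\vartheta$, but not on the frequency $k\in\mathbb N$. Let $c=c(t)=\vartheta e^{-t}$.

\emph{Step 1: the linearized system.} Linearize at the homogeneous solution and take the Fourier coefficient of frequency $ke_1$. Denote by $g_\pm$ the perturbations of $n_y/\bar\phi$ in the two streams, and by $v_\pm$ and $u$ the first components of the velocity perturbations. Then $p=\bar\kappa\bar\beta a+\frac{\bar\kappa}2(g_++g_-)$ and
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\dot g_\pm+ik(\pm cg_\pm+v_\pm)=0,\qquad\dot v_\pm+ik(\pm cv_\pm+p)=u-v_\pm,\qquad\dot a+iku=0,\\
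&\bar m\dot u+(2k^2+\bar\phi)u=-ik\bar\alpha p+\tfrac{\bar\phi}2\big(v_++v_-+c(g_+-g_-)\big).
\end{aligned}\right.
\end{equation}
For $Y=(g_+,g_-,v_+,v_-,a)$ this gives, with some $c_3>0$,
\[
\dot Y=-ikB(t)Y+O(|Y|+k|u|),\qquad\frac d{dt}|u|^2\le-c_3k^2|u|^2+C|Y|^2.
\]
The last row of the matrix $B$ vanishes. Its eigenvalues are $0$ and the roots of $(z^2-c^2)^2=\bar\kappa(z^2+c^2)$. These roots are $\pm z_1$ and $\pm iz_2$, where $z_1,z_2>0$ satisfy
\[
z_1^2-z_2^2=\bar\kappa+2c^2,\qquad z_1^2z_2^2=c^2(\bar\kappa-c^2).
\]
It follows that $z_2\le c$, and then that $z_2^2\ge c^2(\bar\kappa-c^2)/(\bar\kappa+3c^2)\ge c^2/2$. Hence
\begin{equation}\label{growth}
\int_0^2z_2\,dt\ge\frac{1-e^{-2}}{\sqrt2}\,\vartheta>\frac35\vartheta.
\end{equation}

\emph{Step 2: growth.} The five eigenvalues are distinct, so $B$ can be diagonalized smoothly on $[0,2]$. Let $X=(X_1,\dots,X_5)$ be the coordinates of $Y$ in the eigenbasis, with $X_1$ corresponding to $iz_2$. Set $\Phi=|X_1|^2-\sum_{j\ge2}|X_j|^2-|u|^2$. Then
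\[
\dot\Phi\ge2kz_2|X_1|^2-C|X|^2-Ck|X||u|+c_3k^2|u|^2\ge2kz_2|X_1|^2-C|X|^2.
\]
While $\Phi>0$ we have $|X|^2\le2|X_1|^2$ and $|X_1|^2\ge\Phi$. So $\dot\Phi\ge(2kz_2-C)\Phi$ for large $k$. Choose $X(0)=(1,0,0,0,0)$ and $u(0)=0$. By \eqref{growth}, $|Y(0)|\le C$ and $|Y(2)|\ge C^{-1}e^{3k\vartheta/5}$.

\emph{Step 3: the nonlinear solution.} Take $u_0=V_0=0$, and let $\rho_0-\bar\rho$, $g_y$ and $\vartheta h_y$ be the real parts of
\[
\epsilon\,\frac{p(0)}{P'(\bar\rho)}\,e^{ikx_1},\qquad\epsilon\,g_\pm(0)e^{ikx_1},\qquad\epsilon\,v_\pm(0)e^{ikx_1}e_1,
\]
respectively. For fixed $k$ and small $\epsilon$, Theorem \ref{thm1} applies. By \eqref{bound}, the nonlinear terms are $O_k(\epsilon^2)$ in $L^2$. So the Fourier coefficient of the perturbation at $ke_1$ solves \eqref{lin} up to errors $O_k(\epsilon^2)$, and its value at $t=2$ is $\frac\epsilon2Y(2)+O_k(\epsilon^2)$. The norm of the data in $H^s_{\vartheta/2}$ is at most $C\epsilon k^se^{k\vartheta/2}$. For small $\epsilon$, the ratio of the two norms in Theorem \ref{thm3} is thus at least $C^{-1}k^{-s}e^{k\vartheta/10}$. This exceeds $M$ when $k$ is large.\qed

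\section{Appendix: estimates in analytic spaces}\label{s5}

The constants in Lemmas \ref{prod} and \ref{comm} are independent of $\lambda\ge0$ and $\nu\in(0,1]$. In the proofs, $k$ is the frequency of a product, $l$ and $k-l$ are the frequencies of its factors, and $e^{\lambda|k|}\le e^{\lambda|l|}e^{\lambda|k-l|}$. We use Young's inequality $\ell^1*\ell^2\subset\ell^2$ and the bound $\sum_ke^{\lambda|k|}|\hat g(k)|\lesssim\|g\|_{\tau_0,0}$ for $\tau_0>\frac d2$.

\begin{lemma}\label{prod}
Let $\tau_0>\frac d2$ and $\tau,\sigma\ge0$.
\begin{itemize}
\item[(i)] $\|gh\|_{\tau,\sigma}\lesssim\|g\|_{\tau,\sigma}\|h\|_{\tau_0,0}+\|g\|_{\tau_0,0}\|h\|_{\tau,\sigma}$. Consequently, a function that is analytic near the origin acts as a Lipschitz map on a small ball of $H^{\tau_0}_\lambda$.
\item[(ii)] $\|h\|_{L^\infty}\lesssim\|h\|_{s,-\frac12}$ and $\|gh\|_{s,-\frac12}\lesssim\|g\|_{s,0}\|h\|_{s,-\frac12}$. If $\int h=0$, then also $\|gh\|_{s-1,\frac12}\lesssim\|g\|_{s,0}\|h\|_{s-1,\frac12}$.
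\item[(iii)] $\|gh\|_\pm\lesssim\|g\|_{s,0}\|h\|_\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The weight $\langle k\rangle^\tau J(k)^\sigma$ is bounded by a constant times its value at the longer of $l$ and $k-l$. So $H^{\tau_0}_\lambda$ is a Banach algebra, and we may sum power series in it.

(ii) The function $x\mapsto e^x(1+x)^{-1/2}$ is increasing on $[0,\infty)$. Hence $\varpi(k)=J(k)^{-1/2}e^{\lambda|k|}$ satisfies $1\le\varpi(k)\le\varpi(l)e^{\lambda|k-l|}$, which gives the first two bounds. For the third, note that $l\ne0$ implies $\lambda\le J(l)$, and so $J(k)\le J(l)(1+|k-l|)$.

(iii) The symbol of $L$ satisfies $1+L(k)\lesssim(1+L(l))J(k-l)\langle k-l\rangle^2$. This proves the bound for the sign $+$. The other follows by duality.
\end{proof}

\begin{lemma}\label{comm}
Let $\tau>\frac d2+1$ and $\sigma\in\{0,1\}$. Let $\mathcal M=q(D)\Lambda_{\tau,\sigma}$, where $q(D)$ is the identity, the map $g\mapsto g^\circ$, or $\mathbb Q$. For a scalar function $h$,
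\[
\|[\mathcal M,h]\partial_jg\|_-\lesssim\|h^\circ\|_{\tau,0}\|g^\circ\|_{\tau,\sigma+\frac12}+\sigma\|h^\circ\|_{\tau,\frac12}\|g^\circ\|_{\tau,0}.
\]
Moreover, $\|[\mathbb Q,h]\partial_jg\|\lesssim\|h\|_{H^\tau}\|g\|$.
\end{lemma}

\begin{proof}
Only the frequencies $l\neq0$ of $g$ and $k-l\ne0$ of $h$ contribute. By \eqref{pm}, it suffices to estimate
\[
\Gamma=J(k)^{-1/2}\,|\mathcal M(k)-\mathcal M(l)|\,|l|.
\]
Suppose $|k-l|\le|l|/2$. On the segment from $l$ to $k$ we have $|k'|\sim|l|$ and $|\nabla\mathcal M(k')|\lesssim(|k'|^{-1}+\lambda)\Lambda_{\tau,\sigma}(k')$. Hence
\[
\Gamma\lesssim|k-l|e^{\lambda|k-l|}\Lambda_{\tau,\sigma+\frac12}(l).
\]
Suppose $|k-l|>|l|/2$. Then $|k|,|l|\le3|k-l|$. Estimating the two terms of the difference separately, we get
\[
\Gamma\lesssim\Lambda_{\tau,\sigma/2}(k-l)\,|l|e^{\lambda|l|}+|k-l|\,\Lambda_{\tau,\sigma}(l).
\]
Young's inequality gives the first assertion. The same two cases show that $|\mathbb Q(k)-\mathbb Q(l)||l|\lesssim|k-l|$, which gives the second.
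\end{proof}

\begin{lemma}\label{CK}
Let $\ell>0$, and let $Y$ take values in a Hilbert space. Assume that $Y$ is bounded in $H^{\tau+1}_\ell$ and Lipschitz in time with values in $H^\tau_\ell$ on $[t_0,t_1]$, and that $Y(t_0)=0$. If
\[
(\partial_tY|Y)_{H^\tau_{\ell'}}\le C_*\|Y\|^2_{H^{\tau+1/2}_{\ell'}}\qquad\text{for all }\ell'\in[0,\ell],
\]
then $Y=0$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Take $\ell'(t)=\ell-C_*(t-t_0)$. Since $\langle k\rangle\le1+|k|$, we have $\frac d{dt}\|Y\|^2_{H^\tau_{\ell'(t)}}\le2C_*\|Y\|^2_{H^\tau_{\ell'(t)}}$. So $Y=0$ for $t-t_0\le\ell/C_*$, and the argument can be repeated.
\end{proof}

\end{document}
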